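\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Question]{qn}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RL}{R_{\mathrm{list}}}
\newcommand{\eu}{\mathrm{e}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{List Ramsey numbers of cliques in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how the $k$-colour list Ramsey number of a complete hypergraph grows with $k$. For the complete $\ell$-uniform hypergraph on $\ell+1$ vertices we show that it is $(\eu+o(1))^{k\ell}$, as first $k$ and then $\ell$ tends to infinity. More generally, for large cliques of any uniformity, the factor coming from the Tur\'an density in the upper bound of Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o can be replaced by $\eu+o(1)$. The resulting exponent is correct up to an absolute constant factor, independent of the uniformity. We also exhibit hypergraphs for which the original bound gives the exact growth rate.
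\end{abstract}

\section{Introduction}

A colouring problem can change considerably when each object has to take its colour from a list of its own. Ramsey's problem is an example. The Ramsey number $R(H,k)$ of an $\ell$-uniform hypergraph (or $\ell$-graph) $H$ is the least $n$ for which $k$ colours on the edges of $K_n^{(\ell)}$ always produce a monochromatic $H$. Its list version was first studied systematically by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o \cite{ABKKS}. If every edge $e$ is given a set $L_e$ of colours, an \emph{$L$-colouring} chooses the colour of each $e$ from $L_e$.

\begin{defn*}
The \emph{list Ramsey number} $\RL(H,k)$ is the least $n$ such that, for some assignment $L$ of lists of size $k$ to the edges of $K_n^{(\ell)}$, every $L$-colouring contains a monochromatic copy of $H$.
\end{defn*}

Ordinary Ramsey numbers of cliques are superexponential in $k$. This is classical for $\ell\ge3$, and it is now known for graphs as well, see \cite{YM}. List Ramsey numbers are at most exponential in $k$, so the basic problem is to find their growth rate. Put
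\[
\beta^-(H)=\liminf_{k\to\infty}\frac{\log \RL(H,k)}{k},\qquad
\beta^+(H)=\limsup_{k\to\infty}\frac{\log \RL(H,k)}{k}.
\]
Let $\pi(H)$ be the Tur\'an density of $H$, and let $m(H)$ be the maximum of $(e(H')-1)/(v(H')-\ell)$ over subgraphs $H'$ with at least two edges. It is known that
\begin{equation}\label{eq:known}
\frac1{\ell-1}\log\frac1{1-\pi(H)}\le\beta^-(H)\le\beta^+(H)\le m(H)\log\frac1{1-\pi(H)}.
\end{equation}
The upper bound is Theorem 5 of \cite{ABKKS}, proved with hypergraph containers. Theorem 4 of that paper is an explicit version for cliques. The lower bound is due to Fox, He, Luo and Xu \cite{FHLX}. They observed that the two sides differ whenever $H$ is not $\ell$-partite, and asked for the true growth rate.

\subsection{Results}

\subsubsection{Simplices}

The $\ell$-uniform analogue of the triangle is the \emph{simplex} $K_{\ell+1}^{(\ell)}$. It has $m=\ell$ and, by results of de Caen \cite{dC} and Pikhurko \cite{Pik}, $1-\pi=\Theta(1/\ell)$. Thus \eqref{eq:known} places its growth rate between $(1+o(1))(\log\ell)/\ell$ and $(1+o(1))\ell\log\ell$. We determine it asymptotically.

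\begin{restatable}{thm}{thmsimplex}\label{thm:simplex}
For every $0<\eps<1$, all $\ell\ge\ell_0(\eps)$ and all $k\ge k_0(\ell,\eps)$,
\[
(\eu-\eps)^{k\ell}\le \RL\big(K_{\ell+1}^{(\ell)},k\big)\le(\eu+\eps)^{k\ell}.
\]
\end{restatable}

\subsubsection{General cliques}

Throughout the paper, given $r>\ell\ge2$, we write
\[
j=r-\ell,\qquad m=m\big(K_r^{(\ell)}\big)=\frac{\binom r\ell-1}{r-\ell}.
\]
For cliques the factor $\log\frac1{1-\pi}$ in \eqref{eq:known} tends to infinity with $r$, whatever the uniformity. We replace it by $1+o(1)$.

\begin{restatable}{thm}{thmupper}\label{thm:upper}
As $r\to\infty$ we have, uniformly in $2\le\ell<r$,
\[
\beta^+\big(K_r^{(\ell)}\big)\le(1+o(1))\,m .
\]
\end{restatable}

For graphs this says that $\RL(K_r,k)\le(\sqrt\eu+\eps)^{rk}$ when $r$, and then $k$, is large. Theorem~\ref{thm:simplex} shows that the constant $1$ in Theorem~\ref{thm:upper} cannot be lowered. Moreover, for no clique is the bound off by more than an absolute constant factor.

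\begin{restatable}{thm}{thmlower}\label{thm:lower}
There is an absolute constant $c>0$ such that $\beta^-\big(K_r^{(\ell)}\big)\ge cm$ for all $r>\ell\ge2$. If $r/\ell\to1$, then $\beta^-\big(K_r^{(\ell)}\big)\ge(1/\eu-o(1))m$.
\end{restatable}

Using \eqref{eq:known} for the finitely many small cliques, we conclude that $\beta^\pm(K_r^{(\ell)})=\Theta\big(\binom r\ell/(r-\ell)\big)$ in the whole range $r>\ell\ge2$, with constants depending on neither $r$ nor $\ell$.

\subsubsection{An exact growth rate}

In contrast, the upper bound in \eqref{eq:known} cannot be improved for every hypergraph. Let $\ell\ge4$ be even and take three disjoint sets of size $\ell/2$. Their pairwise unions are the \emph{core} edges of an $\ell$-graph $H_\ell$. For each core edge, $H_\ell$ also has a \emph{pendant} edge, obtained by replacing one vertex of that core edge by a new vertex.

\begin{restatable}{thm}{thmexact}\label{thm:exact}
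For every even $\ell\ge4$ we have $m(H_\ell)=1$, $\pi(H_\ell)=1/2$ and $\RL(H_\ell,k)=(2+o(1))^k$ as $k\to\infty$.
\end{restatable}

To our knowledge these are the first $\ell$-graphs, other than $\ell$-partite ones, for which $\lim_k \RL(H,k)^{1/k}$ has been determined.

Our bounds for cliques use preference orders on the colours. This idea comes from the work of M\'eroueh and Thomason \cite{MT} on the list chromatic number of multipartite hypergraphs, where the constant $\eu$ appears for the same reason. The additional ingredients here are a recolouring argument which replaces containers (Lemma~\ref{lem:recolour}), and a function which is equidistributed on the edges of every simplex (Lemma~\ref{lem:equi}).

We prove Theorem~\ref{thm:upper} in Subsection~\ref{sec:upper}, Theorems~\ref{thm:simplex} and~\ref{thm:lower} in Subsection~\ref{sec:lower}, and Theorem~\ref{thm:exact} in Subsection~\ref{sec:exact}. Section~\ref{sec:end} discusses what remains open. Logarithms are to base $\eu$.

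\section{Bounds for the growth rate}

\subsection{Upper bounds}\label{sec:upper}

As in \cite{ABKKS}, the lists will be random. To see where the bound comes from, suppose that every edge ranks the colours in advance and takes the best colour in its list. A colour at relative height $x\in(0,1]$ in the ranking is taken with probability roughly $x^k$, and $\log(1/x)$ has mean about $1$. So many $r$-sets are monochromatic with probability at least about $\exp(-k\binom r\ell)$, and monochromatic cliques outnumber the edges once there are about $\eu^{km}$ vertices. The difficulty is that the colouring is chosen after the lists. We will show that a small family of rankings nevertheless accounts for all colourings.

We begin with two preliminary lemmas. Given weights $\xi_e\ge0$ on $\ell$-sets, write $\xi(A)=\sum_{e\subseteq A}\xi_e$. For a fixed $0<\eps<1/10$, call an $r$-set $S$ \emph{light} if
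\[
\xi_e\le\eps m\ \text{ for all } e\in\tbinom S\ell,\qquad
\xi(A)\le(1+4\eps)m(|A|-\ell)\ \text{ for all $A\subseteq S$ with $|A|>\ell$}.
\]

\begin{lem}\label{lem:light}
Let $r$ be large in terms of $\eps$ and let $2\le\ell<r$. There is $t\ge r$ with the following property. Let $\xi_e$, $e\in\binom{[t]}\ell$, be non-negative random variables, not necessarily independent, with $\P(\xi_e\ge z)\le\eu^{-z}$ for all $z\ge0$. Then $[t]$ contains a light $r$-set with probability at least $\eps/4$.
\end{lem}

\begin{proof}
For a constant $\ell_1=\ell_1(\eps)$ chosen below, let $t=r$ if $\ell\ge\ell_1$, and $t=\lceil3/\eps\rceil r$ otherwise. Put $E=\binom t\ell$. Since $m\ge r/2$, we have $E=O_\eps(\binom r\ell)=O_\eps(m^2)$. Consider the inequalities
\[
\sum_e\xi_e\le(1+\eps)E,\qquad \sum_e\xi_e^4\le 200E/\eps,\qquad \max_e\xi_e\le\eps m .
\]
As $\E\xi_e\le1$ and $\E\xi_e^4\le24$, they fail with probability at most $1-\eps/2$, $\eps/8$ and $E\eu^{-\eps m}\le\eps/8$ respectively. So all three hold with probability at least $\eps/4$. Fix such an outcome.

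For a set $A$ with $\ell<|A|\le r$ write $|A|=\ell+\sigma j$. Since $\binom r\ell/j\le m+1$, it suffices to find an $r$-set all of whose subsets $A$ of these sizes satisfy
\begin{equation}\label{eq:goal}
\xi(A)\le(1+3\eps)\,\sigma\binom r\ell .
\end{equation}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\xi(A)\le K\rho^{3/4}\binom r\ell,\qquad\text{where }
K=\bigg(\frac{200E}{\eps\binom r\ell}\bigg)^{1/4},\quad
\rho=\frac{\binom{|A|}\ell}{\binom r\ell}=\prod_{i=1}^\ell\frac{\sigma j+i}{j+i}.
\end{equation}
As $\sigma j\ge1$, the first two factors give $\rho\le6\sigma^2$. Hence \eqref{eq:goal} holds whenever $\sigma\le\sigma_0:=1/(16K^2)$, and we may assume $\sigma>\sigma_0$.

\medskip\noindent\textbf{Case 1: $\ell\ge\ell_1$.}
We take $S=[t]$. Here $K$ and $\sigma_0$ do not depend on $\ell_1$. If $\sigma\ge1-\eps$, then \eqref{eq:goal} follows from the bound on the total weight. Otherwise $\rho\le\prod_{i=1}^\ell(1-\frac\eps{i+1})$. We choose $\ell_1$ so large that this implies $K\rho^{3/4}\le\sigma_0$, and then \eqref{eq:holder} gives \eqref{eq:goal}.

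\medskip\noindent\textbf{Case 2: $\ell<\ell_1$.}
Now $K=O_\eps(1)$. Starting from $[t]$, repeatedly delete a vertex whose weighted degree in the current set exceeds $(1+2\eps)\binom{u-1}{\ell-1}$, where $u$ is the size of that set. If we stop with $u$ vertices, then $(1+2\eps)\big(E-\binom u\ell\big)\le(1+\eps)E$. Therefore $\binom u\ell\ge\eps E/3\ge\binom r\ell$, and $u\ge r$.

Let $S$ be a uniformly random $r$-subset of the remaining vertices. Given $v\in S$, the weighted degree $d_S(v)$ has mean at most $d:=(1+2\eps)\binom{r-1}{\ell-1}$. For disjoint $(\ell-1)$-sets, the events that they lie in $S$ are negatively correlated. So the conditional variance of $d_S(v)$ is at most $\ell t^{\ell-2}\sum_{e\ni v}\xi_e^2$. Since $\sum_e\xi_e^2=O_\eps(r^\ell)$, these variances add up to $O_\eps(r^{2\ell-2})$. By Cauchy--Schwarz, some $S$ has $\sum_{v\in S}\max(0,d_S(v)-d)=O_\eps(r^{\ell-1/2})$. For $A\subseteq S$ we get
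\[
\xi(A)\le\frac1\ell\sum_{v\in A}d_S(v)\le(1+2\eps)\frac{|A|}r\binom r\ell+O_\eps(r^{\ell-1/2}).
\]
As $|A|/r\le\sigma+\ell/r$ and $\sigma>\sigma_0$, this gives \eqref{eq:goal} for large $r$.
\end{proof}

The second lemma is a standard second moment estimate. A \emph{$q$-random} set contains each element independently with probability $q$.

\begin{lem}\label{lem:cover}
Let $1/q$ be a positive integer and let $\cF$ be a finite family of $j$-sets. Let $\nu$ be the probability that a $q$-random set contains a member of $\cF$. There is a family $\cC$ of possibly empty subsets of members of $\cF$ such that every member of $\cF$ contains one of them, and $\sum_{C\in\cC}q^{|C|}\le4^j\nu$.
\end{lem}

\begin{proof}
Take a maximal $\cF'\subseteq\cF$ in which every set $C$ with $|C|\le j$ lies in at most $q^{|C|-j}$ members, and let $\cC$ consist of the sets attaining equality. We have $\cF'\subseteq\cC$, and by maximality every other member of $\cF$ contains a set from $\cC$. Let $Z$ count the members of $\cF'$ inside the random set. Double counting gives $\sum_{C\in\cC}q^{|C|}\le2^jq^j|\cF'|=2^j\,\E Z$. Sorting pairs of members by their intersection gives $\E Z^2\le2^j\,\E Z$. Hence $\nu\ge\P(Z>0)\ge2^{-j}\,\E Z$.
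\end{proof}

For the rest of the subsection fix $\eps,r,\ell,t$ as in Lemma~\ref{lem:light} and let $k\to\infty$. Implicit constants may depend on $\eps,r,\ell,t$ only. Put
\[
N=k^2,\qquad \eta=1/\lceil\eu^{2\eps mk}\rceil,\qquad \delta=\eta^3,\qquad q=\delta^2,\qquad n=\big\lceil q^{-1}\eu^{(1+5\eps)mk}\big\rceil .
\]
Let $V$ be the union of $t$ disjoint parts of size $n$. A set is \emph{transversal} if it has at most one vertex in each part. By \emph{edges} and \emph{cliques} we now mean transversal $\ell$-sets and $r$-sets. For $I\in\binom{[t]}\ell$, let $E_I$ be the set of $n^\ell$ edges on the parts indexed by $I$. All lists are $k$-subsets of $[N]$.

A \emph{preference system} $P$ on a set of edges gives each of them a linear order on $[N]$. \emph{Colouring by $P$} means that each of these edges takes the most preferred colour in its list. When $P$ is defined on all edges, we denote the result by $\phi_{P,L}$.

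A \emph{cover} of a colouring $\phi$ is a family $\cG$ of transversal sets, of sizes between $\ell$ and $r$, such that every monochromatic clique contains a member of $\cG$. Define
\[
\tau(\phi)=\min_{\cG}\ n^{-\ell}\sum_{A\in\cG}q^{|A|-\ell},
\]
where $\cG$ runs over the covers of $\phi$. Weighted covers of this kind are familiar from expectation thresholds \cite{KK} and from the container lemma of Campos and Samotij \cite{CS}. The next lemma is the main step. It holds for arbitrary lists.

\begin{lem}\label{lem:recolour}
For each $I$ there is a family $\cP_I$ of preference systems on $E_I$, with $\log|\cP_I|=O(\delta n^\ell\log^2n)$, such that the following holds. For every $L$ and every $L$-colouring $\phi$ with $\tau(\phi)\le1$, recolouring $E_I$ by a suitable $P\in\cP_I$ gives a colouring $\phi'$ with $\tau(\phi')=O(\tau(\phi)+\delta)$.
\end{lem}

\begin{proof}
Let $U$ be the union of the parts indexed by $I$, and let $W$ be a $q$-random subset of $V\setminus U$. Write $\tau=\tau(\phi)$. Split an optimal cover as $\cG_0\cup\cG_1$, where $\cG_1$ consists of the members containing an edge of $E_I$. Note that a transversal set contains at most one such edge.

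For $e\in E_I$ and $c\in[N]$, let $\cF(e,c)$ be the family of $j$-sets $X$ such that $e\cup X$ is a clique, all its edges other than $e$ have colour $c$, and it contains no member of $\cG_0$. Let $\nu(e,c)$ be the probability that $W$ contains a member of $\cF(e,c)$. If $X\in\cF(e,\phi(e))$, then $e\cup X$ is monochromatic, so $e\subseteq A\subseteq e\cup X$ for some $A\in\cG_1$. The union bound gives
\begin{equation}\label{eq:nu}
\sum_{e\in E_I}\nu(e,\phi(e))\le\sum_{A\in\cG_1}q^{|A|-\ell}\le\tau n^\ell .
\end{equation}

The \emph{record} of $W$ has two kinds of entries: the edges inside $U\cup W$ which are not in $E_I$, together with their colours, and the members of $\cG_0$ inside $U\cup W$. The record alone tells us, for every $e$ and $c$, whether $W$ contains a member of $\cF(e,c)$. Indeed, this happens exactly when some clique through $e$ has all its other edges recorded with colour $c$ and contains no entry of the second kind. Each $A\in\cG_0$ has at least $|A|-\ell+1$ vertices outside $U$, so the expected number of entries is at most
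\[
q\binom t\ell n^\ell+\sum_{A\in\cG_0}q^{|A|-\ell+1}\le z:=\Big(\binom t\ell+1\Big)qn^\ell .
\]

Take $s=\lceil8\delta^{-1}\log(4Nn^\ell)\rceil$ independent copies of $W$, and let $\hat\nu(e,c)$ be the proportion of them containing a member of $\cF(e,c)$. Each of the following fails with probability at most $1/4$:
\begin{itemize}
\item[(a)] the $s$ records have at most $4sz$ entries in total;
\item[(b)] $\sum_e\hat\nu(e,\phi(e))\le4\tau n^\ell$;
\item[(c)] $\nu(e,c)\le2\hat\nu(e,c)+\delta$ for all $e$ and $c$.
\end{itemize}
For (a) and (b) this is Markov's inequality, with \eqref{eq:nu} in the latter case. For (c), apply the Chernoff bound $\P(\hat\nu<\nu/2)\le\eu^{-s\nu/8}$ to the pairs with $\nu(e,c)>\delta$. Fix an outcome satisfying all three.

Let $P$ order the colours at $e$ by $\hat\nu(e,\cdot)$, preferring smaller values and breaking ties by index. Then $P$ is a function of the $s$ records. Let $\cP_I$ consist of the values of this function on all possible sequences of $s$ records with at most $4sz$ entries. This family does not depend on $L$ or $\phi$. An entry, along with the index of its record, can be chosen in $n^{O(1)}$ ways, so $\log|\cP_I|=O(sz\log n)=O(\delta n^\ell\log^2n)$.

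Since $\phi(e)\in L_e$, we have $\hat\nu(e,\phi'(e))\le\hat\nu(e,\phi(e))$ for all $e\in E_I$. By (b) and (c),
\[
\sum_{e\in E_I}\nu(e,\phi'(e))\le(8\tau+\delta)n^\ell .
\]
Let $\cC_e$ be the family given by Lemma~\ref{lem:cover} for $\cF(e,\phi'(e))$. We claim that $\cG_0\cup\{e\cup C: e\in E_I,\ C\in\cC_e\}$ is a cover of $\phi'$. Let $S$ be a monochromatic clique of $\phi'$. If $S$ has no edge in $E_I$, then it was monochromatic in $\phi$, so it contains a member of $\cG_0$. If $S$ has an edge $e\in E_I$ and contains no member of $\cG_0$, then $S\setminus e\in\cF(e,\phi'(e))$, so $S\setminus e$ contains a member of $\cC_e$. This proves the claim, and hence $\tau(\phi')\le\tau+4^j(8\tau+\delta)$.
\end{proof}

Next we show that any fixed preference system does badly against random lists.

\begin{lem}\label{lem:spread}
Fix a preference system $P$ on all edges, and choose the lists independently and uniformly from $\binom{[N]}k$. Then $\tau(\phi_{P,L})=\Omega(\eta)$ with probability at least $1-\exp(-\Omega(\eta^2n^\ell))$.
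\end{lem}

\begin{proof}
Changing the list of one edge changes $\tau(\phi_{P,L})$ by at most $n^{-\ell}$, because that edge can be added to a cover. By the bounded differences inequality \cite{McD}, a deviation of $x$ below the mean has probability at most $\exp(-2x^2n^\ell/\binom t\ell)$. So it is enough to show that $\E\tau(\phi_{P,L})=\Omega(\eta)$.

If $c$ is the $i$-th least preferred colour at $e$, put $\xi^c_e=\log(N/i)$. Choose a uniformly random colour and a uniformly random vertex from each part. The weights on the resulting $t$-set satisfy the hypothesis of Lemma~\ref{lem:light}. Hence there is a colour $c$ for which the family $\cS$ of cliques that are light for $\xi^c$ has size at least $\eps n^r/4$.

An edge $e$ of a clique in $\cS$ has $i\ge\eu^{-\eps m}k^2$. For large $k$, it receives colour $c$ with probability
\[
p_e=\binom{i-1}{k-1}\Big/\binom Nk\ge\frac1k\Big(\frac{i-k}N\Big)^k\ge k^{-2}\eu^{-k\xi^c_e},
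\]
independently of the other edges. Write $p(A)=\prod_{e\subseteq A}p_e$. Lightness and the choice of $\eta$ and $n$ give
\begin{equation}\label{eq:p}
p(A)\ge\eta\,(qn)^{\ell-|A|}\qquad\text{whenever $A\subseteq S\in\cS$ and $|A|\ge\ell$.}
\end{equation}

Give $S\in\cS$ mass $1/(p(S)n^r)$ if all its edges have colour $c$, and mass $0$ otherwise. Its expected mass is $n^{-r}$. Let $\mu(A)$ be the total mass of the members of $\cS$ containing $A$. Condition on $S$ having positive mass. The expected mass of $S'\in\cS$ is then $1/(p(S\cap S')n^r)$. So for $A\subseteq S$ with $|A|\ge\ell$, the conditional expectation of $\mu(A)$ is, by \eqref{eq:p}, at most
\[
\sum_{A\subseteq B\subseteq S}\frac{(tn)^{r-|B|}}{p(B)n^r}\le(2t)^r\eta^{-1}n^{-\ell}q^{|A|-\ell}.
\]
Call $S$ \emph{typical} if $\mu(A)\le2(4t)^r\eta^{-1}n^{-\ell}q^{|A|-\ell}$ for all such $A$. By Markov's inequality this has conditional probability at least $1/2$. Thus the expected total mass of typical cliques is at least $\eps/8$. On the other hand, every typical clique of positive mass contains a member $A$ of an optimal cover, and this $A$ obeys the bound on $\mu(A)$ just stated. So the total mass of typical cliques is always at most $2(4t)^r\eta^{-1}\tau(\phi_{P,L})$. Taking expectations completes the proof.
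\end{proof}

\thmupper*

\begin{proof}
Let $\cP=\prod_I\cP_I$. Then $\log|\cP|=O(\eta^3k^2n^\ell)=o(\eta^2n^\ell)$. By Lemma~\ref{lem:spread} and the union bound, there is $L$ with $\tau(\phi_{P,L})=\Omega(\eta)$ for all $P\in\cP$. Suppose some $L$-colouring $\phi$ has no monochromatic clique, so that $\tau(\phi)=0$. Apply Lemma~\ref{lem:recolour} once for each $I$. There are boundedly many steps, so $\tau$ remains $O(\delta)$, and in particular below $1$. We end with a colouring $\phi_{P,L}$, where $P\in\cP$, for which $\tau=O(\delta)=o(\eta)$. This is a contradiction.

Giving arbitrary lists to the non-transversal $\ell$-sets, we get $\RL(K_r^{(\ell)},k)\le tn=O(\eu^{(1+17\eps)mk})$ for all large $k$. This holds whenever $r$ is large in terms of $\eps$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

We now have to colour from arbitrary lists. Each colour will give random scores to the edges, and each edge will use one of its highest scoring colours. We need every colour to have many low scores in every clique. We also need it to be unlikely that another colour scores lower still. Since lists can overlap in any pattern, this must hold on every set of edges. The following definition expresses both requirements.

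\begin{defn*}
Let $2\le a<t$. A number $\lambda>0$ is \emph{$(a,t)$-feasible} if for every finite set $V$ there is a random function $x:\binom Va\to\mathbb R$, with finitely many outcomes, such that the following holds. For every $t$-set $A\subseteq V$ and every outcome $y$ there are weights $\omega_f\ge0$, $f\in\binom Aa$, with sum at least $\lambda$, such that
\begin{equation}\label{eq:feasible}
\P\big(x_f\le y_f\text{ for all }f\in F\big)\le\exp\Big(-\sum_{f\in F}\omega_f\Big)\qquad\text{for all }F\subseteq\tbinom Aa .
\end{equation}
\end{defn*}

It is enough to check \eqref{eq:feasible} for non-empty $F$ whose members have positive weight. The shortlists in the next proof play the role of the restrictive promises of \cite{MT}.

\begin{lem}\label{lem:colour}
Let $\lambda$ be $(a,t)$-feasible, where $a\le\ell$ and $t-a\le j$, and put $g=\binom{r-t}{\ell-a}$. Then $\beta^-(K_r^{(\ell)})\ge\lambda g/r$. If also $t\le\ell$, then $\beta^-(K_r^{(\ell)})\ge\lambda g/j$.
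\end{lem}

\begin{proof}
Fix lists of size $k$ on $\binom{[n]}\ell$ and a constant integer $T\ge1$. For every colour $c$ and every $(\ell-a)$-set $Z$, take an independent copy $x^{c,Z}$ of $x$ on $V=[n]$. Write each edge as $f\cup Z$, where $f$ consists of its $a$ smallest vertices. The score of $c$ at this edge is $x^{c,Z}_f$. The \emph{shortlist} of the edge consists of the $T$ highest scoring colours in its list, with ties broken by index.

A \emph{group} is a pair $(A,Z)$, where $|A|=t$, $|Z|=\ell-a$ and all of $A$ precedes all of $Z$. We call $Z$ its \emph{tail}, and its edges are $f\cup Z$ for $f\in\binom Aa$. A group is \emph{bad} if some colour is on the shortlists of all its edges. Groups with distinct tails are bad independently.

To bound the probability that $(A,Z)$ is bad, fix the shortlists of its edges and a colour $c$ common to them. There are $k^{O(1)}$ choices. Condition on $x^{c,Z}=y$. For $c'\ne c$, let $F_{c'}$ be the set of $f$ for which $c'$ is in the list of $f\cup Z$ but not in the chosen shortlist. We must have $x^{c',Z}_f\le y_f$ for all $f\in F_{c'}$. These events are independent for different $c'$, and each $f$ lies in exactly $k-T$ of the sets $F_{c'}$. By \eqref{eq:feasible},
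\begin{equation}\label{eq:bad}
\P\big((A,Z)\text{ is bad}\big)\le k^{O(1)}\eu^{-\lambda(k-T)}=\eu^{-(\lambda-o(1))k}.
\end{equation}

An $r$-set $S$ whose $t$ smallest vertices form $A$ contains $g$ groups $(A,Z)$, and they have distinct tails. If we colour from the shortlists and $S$ is monochromatic, then all of them are bad. With $T=1$, the expected number of monochromatic $r$-sets is therefore at most $n^r\eu^{-(\lambda-o(1))gk}$. This proves the first bound.

Now suppose $t\le\ell$. Let $0<\eps<1$, $T>\ell/\eps$ and $n=\lfloor\eu^{(1-\eps)\lambda gk/j}\rfloor$. By \eqref{eq:bad}, the probability that some set of $\ell+Tj$ vertices contains $Tg$ bad groups with distinct tails is
\[
O(n^{\ell+Tj})\,\eu^{-(\lambda-o(1))Tgk}\le\eu^{(\ell-\eps T+o(1))\lambda gk}=o(1).
\]
Fix scores for which there is no such set. Colour the edges one at a time, in non-increasing order of the sum of their vertices. In each $r$-set the last edge to be coloured is the one formed by its $\ell$ smallest vertices. Say that $c$ is \emph{blocked} at $e$ if $e$ is the last edge of an $r$-set whose other edges all have colour $c$. It suffices to show that some shortlisted colour is always unblocked.

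Suppose instead that $T$ colours are blocked at $e$, by $r$-sets $S_1,\dots,S_T$. As $t\le\ell$, they all have the same set $A\subseteq e$ of $t$ smallest vertices. Since $a<t$, no group $(A,Z)$ has $e$ as an edge. Hence the $g$ groups $(A,Z)$ in $S_i$ are monochromatic in the $i$-th colour, and so are bad. Groups coming from different $S_i$ have different colours, and therefore different tails. We have found $Tg$ bad groups with distinct tails on at most $\ell+Tj$ vertices, a contradiction.
\end{proof}

To get the sharp constant for simplices, the scores have to be nearly uniformly distributed on the edges of \emph{every} simplex. Pudl\'ak and R\"odl \cite{PR} used shift graphs to colour $a$-sets with low discrepancy on all sets of size $a+O(\log a)$. We borrow their idea of adding up values attached to blocks of consecutive elements. To reach sets of size $a+1$, we arrange that shifting a block changes its value by an almost fixed amount. We write $|J|$ for the length of an arc $J$ of $\mathbb R/\mathbb Z$.

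\begin{lem}\label{lem:equi}
Let $0<\eps<1$ and $C>1$ be fixed, let $a$ be large and let $M\le C^a$. There is $\psi:\binom{[M]}a\to\mathbb R/\mathbb Z$ such that for every $(a+1)$-set $Y\subseteq[M]$ and every arc $J$,
\[
\big|\{y\in Y:\psi(Y\setminus\{y\})\in J\}\big|\le(|J|+\eps)(a+1).
\]
\end{lem}

\begin{proof}
We first recall the colour reduction of Cole and Vishkin \cite{CV}. For distinct non-negative integers $u,v$ let $\gamma(u,v)=2i+u_i$, where $i$ is the lowest binary position in which they differ and $u_i$ is that digit of $u$. Then $\gamma(u,v)\ne\gamma(v,v')$ whenever both are defined. So $\chi(u,v,v')=\gamma(\gamma(u,v),\gamma(v,v'))$ takes $O(\log a)$ values on increasing triples from $[M]$, and $\chi(y_1,y_2,y_3)\ne\chi(y_2,y_3,y_4)$ whenever $y_1<y_2<y_3<y_4$.

Let $B=\lceil4/\eps\rceil$ and $D=B^2$. In an increasing sequence $y_1,y_2,\dots$ from $[M]$, the \emph{type} of position $i$ is $(\chi(y_i,y_{i+d},y_{i+2d}))_{1\le d\le D}$. There are $Q=O((\log a)^D)$ types, and we fix a linear order on them. Two positions at distance $d\le D$ have different types, as the $d$-th coordinates differ. A position is a \emph{marker} if its type is smaller than those of all other positions within distance $D$. (We only use these notions away from the ends of the sequence.) Distinct markers are more than $D$ apart. By moving repeatedly to a smaller type within distance $D$, we reach a marker from any position in fewer than $Q$ moves.

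Put $w=(2Q+3)D=o(a)$, and let $i$ have at least $w$ positions on either side. Starting the descent at $i\pm QD$ shows that the last marker $p\le i$ and the first marker $p'>i$ are within $2QD$ of $i$. Hence
\[
\kappa_i=\frac{i-p}{p'-p}\Big\lceil\frac{p'-p}B\Big\rceil \pmod 1
\]
is a function of the window $(y_{i-w},\dots,y_{i+w})$ alone. Modulo $1$ we have, also when $i+1=p'$,
\begin{equation}\label{eq:step}
\kappa_{i+1}-\kappa_i=\frac1{p'-p}\Big\lceil\frac{p'-p}B\Big\rceil\in\Big[\frac1B,\frac1B+\frac1{B^2}\Big].
\end{equation}

Let $i_s=\lfloor sa/B\rfloor$ for $0\le s\le B$. For an $a$-set written in increasing order, define $\psi=\sum_{u=1}^{B-1}\kappa_{i_u}$. Now let $Y=\{y_1<\dots<y_{a+1}\}$, and let $\kappa$ refer to this sequence. Suppose $i_s+w<i<i_{s+1}-w$, where $0\le s<B$. Deleting $y_i$ leaves the first $s$ windows unchanged and shifts each later one by one place. So
\[
\psi(Y\setminus\{y_i\})=\psi_s:=\sum_{1\le u\le s}\kappa_{i_u}+\sum_{s<u<B}\kappa_{i_u+1}.
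\]
By \eqref{eq:step}, $\psi_0-\psi_s\in[s/B,(s+1)/B]$ modulo $1$. Hence $J$ contains $\psi_s$ for at most $|J|B+2$ values of $s$. Each $s$ accounts for at most $a/B$ indices $i$, and only $O(Bw)=o(a)$ indices are not accounted for. The required count is thus at most $|J|a+2a/B+o(a)$.
\end{proof}

A random relabelling of the vertices of a simplex permutes its edges uniformly at random. This turns equidistribution into \eqref{eq:feasible}.

\begin{lem}\label{lem:sharp}
As $t\to\infty$, some $\lambda=(1-o(1))t$ is $(t-1,t)$-feasible.
\end{lem}

\begin{proof}
Fix a small $\eps>0$. Take $\psi$ from Lemma~\ref{lem:equi} with $a=t-1$ and $M=\lceil t^2\eps^{-t}\rceil$, and regard its values as lying in $[0,1)$. Let $h:V\to[M]$ be uniformly random. Put $x_f=\psi(h(f))$ if $h$ is injective on $f$, and $x_f=0$ otherwise. Given a $t$-set $A$ and an outcome $y$, let $\omega_f=\max\{0,-\log(y_f+2\eps)\}$.

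Let $F=\{f_1,\dots,f_u\}$ be non-empty, with $y_{f_1}\le\dots\le y_{f_u}$. The probability that $h$ is not injective on $A$ is at most $\eps^t$. Condition on it being injective, and on the set $h(A)$. Then $(x_f)_{f\subseteq A}$ is a uniformly random arrangement of $t$ fixed numbers, of which $n_i\le(y_{f_i}+\eps)t$ are at most $y_{f_i}$. Given that $x_f\le y_f$ for $f_1,\dots,f_{i-1}$, the same holds for $f_i$ with probability $(n_i-i+1)/(t-i+1)\le n_i/t$. So the left side of \eqref{eq:feasible} is at most
\[
\prod_{f\in F}(y_f+\eps)+\eps^t\le\prod_{f\in F}(y_f+2\eps),
\]
as required.

We claim that the $i$-th smallest of the numbers $y_f$, $f\subseteq A$, is at most $(i-1)/t+\eps$. If $y$ comes from a map which is injective on $A$, this follows from Lemma~\ref{lem:equi} for arcs $[z,1)$. Otherwise at most two of the numbers are non-zero, and the claim holds once $t\ge2/\eps$. Therefore
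\[
\sum_f\omega_f\ge-\sum_{i=1}^t\log\Big(\frac{i-1}t+3\eps\Big)\ge-t\int_0^1\log(z+3\eps)\,dz .
\]
The integral tends to $-1$ as $\eps\to0$.
\end{proof}

\thmsimplex*

\begin{proof}
Here $m=\ell$, so Theorem~\ref{thm:upper} gives $\beta^+\le(1+o(1))\ell$. Apply the second bound of Lemma~\ref{lem:colour} with $t=\ell$ and $a=\ell-1$, so that $g=j=1$. By Lemma~\ref{lem:sharp} we get $\beta^-\ge(1-o(1))\ell$.
\end{proof}

When $r$ is much larger than $\ell$ we put the scores on pairs instead. For this we use random blow-ups of a random graph, as Sawin \cite{Saw} did for ordinary Ramsey numbers. The method goes back to Alon and R\"odl \cite{AR}.

\begin{lem}\label{lem:const}
There is $c_0>0$ such that, for all $t\ge3$, the number $c_0t$ is $(t-1,t)$-feasible and $c_0t^2$ is $(2,t)$-feasible.
\end{lem}

\begin{proof}
For any $2\le a<t$ some positive number is feasible. To see this, split $V$ randomly into $a$ parts, and let $x_f$ be $1$ if $f$ meets all of them and $0$ otherwise. Every $t$-set contains some $f$ with $y_f=0$. Give one such $f$ weight $-\log(1-a!/a^a)$ and the others weight $0$. In view of Lemma~\ref{lem:sharp}, it remains to treat $a=2$ and large $t$.

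Let $M=\lceil\eu^{t/40}\rceil$ and $s=\lceil t/2\rceil$. Let $\Gamma$ be the random graph $G(M,1/2)$, conditioned on every $s$-set containing at least $\frac14\binom s2$ non-edges. This condition fails with probability at most $M^s\exp(-\frac18\binom s2)=o(1)$. Independently, take a uniformly random $h:V\to[M]$. Let $x_{uv}$ be $0$, $1$ or $2$ according as $h(u)$ and $h(v)$ are equal, distinct and non-adjacent, or adjacent. Fix a $t$-set $A$ and an outcome $y$.

If the map behind $y$ takes fewer than $s$ values on $A$, then $A$ contains at least $t/4$ disjoint pairs $f$ with $y_f=0$. For these pairs the events $x_f=0$ are independent and have probability $1/M$. So we may give each of them weight $\log M$, for a total of at least $t^2/160$.

Otherwise at least $\frac14\binom s2$ pairs in $A$ have $y_f=1$, and we give each of them weight $1/160$. Let $F$ be a non-empty set of such pairs. Reveal $h$ on $A$ one vertex at a time, and let $X$ count the vertices which repeat an earlier value. At least $|F|-tX$ members of $F$ are sent to distinct pairs of distinct vertices of $\Gamma$. Using $\min(1,2^{-z})\le\eu^{-z/80}$ for real $z$, we get
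\begin{align*}
\P(x_f\le1\text{ for all }f\in F)&\le(1+o(1))\,\eu^{-|F|/80}\,\E\,\eu^{tX/80}\\
&\le(1+o(1))\,\eu^{-|F|/80}\big(1+t\eu^{t/80}/M\big)^t\le\eu^{-|F|/160}
\end{align*}
for large $t$. In both cases the total weight is $\Omega(t^2)$.
\end{proof}

\thmlower*

\begin{proof}
We apply Lemma~\ref{lem:colour}, choosing $a$ and $t$ so that the $g$ groups contain a constant proportion of the edges of the clique.

\medskip\noindent\textbf{Case 1: $j<\ell/2$.}
Let $t=\ell$ if $j=1$ and $t=\lfloor r/j\rfloor$ otherwise, and let $a=t-1$. Then $3\le t\le\ell$ and $t-1\le\ell/j\le t$. Here $g=\binom{r-t}{j-1}$, and
\[
\frac{tg}{\binom r\ell}=\frac{tj}r\prod_{i=0}^{j-2}\Big(1-\frac{t-1}{r-1-i}\Big)\ge\frac\ell{\eu r},
\]
since each of the $j-1$ factors is at least $1-1/j$. So any $(t-1,t)$-feasible $\lambda$ gives $\beta^-\ge\lambda g/j\ge\frac\lambda t\cdot\frac\ell{\eu r}\cdot m$. We have $\ell/r\ge2/3$, and Lemma~\ref{lem:const} allows $\lambda/t=c_0$. If $r/\ell\to1$, then $t\to\infty$ and Lemma~\ref{lem:sharp} allows $\lambda/t=1-o(1)$. This proves the second assertion.

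\medskip\noindent\textbf{Case 2: $j\ge\ell/2$.}
Let $a=2$ and $t=2+\lceil j/\ell\rceil$. Then $t\ge r/\ell$ and $t-2\le2j/\ell\le j$, so
\[
\frac g{\binom r\ell}=\frac{\ell(\ell-1)}{r(r-1)}\prod_{i=0}^{\ell-3}\Big(1-\frac{t-2}{r-2-i}\Big)\ge\frac1{2\eu^2t^2},
\]
since each of the $\ell-2$ factors is at least $1-2/\ell$. As $r\le3j$, Lemma~\ref{lem:const} gives $\beta^-\ge c_0t^2g/r\ge c_0m/(6\eu^2)$.
\end{proof}

\subsection{An exact growth rate}\label{sec:exact}

The lower bound here starts from the random construction of \cite{FHLX}, applied to Frankl's parity hypergraph \cite{Fra}. We then repair the edges which it leaves with too few colours.

\thmexact*

\begin{proof}
A non-empty subgraph of $H_\ell$ with $b$ core edges and $p$ pendant edges has at least $\ell-1+b+p$ vertices, because $3\ell/2\ge\ell+2$. Equality holds for a core edge with its pendant edge, so $m(H_\ell)=1$. Frankl \cite{Fra} proved that the $\ell$-graph formed by the three core edges has Tur\'an density $1/2$. Blowing up does not change the Tur\'an density (see \cite{Kee}), and $H_\ell$ lies in a blow-up of its core. So $\pi(H_\ell)=1/2$, and \eqref{eq:known} gives the upper bound.

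For the lower bound let $n=\lfloor(2-\eps)^k\rfloor$, let $T$ be large in terms of $\ell$ and $\eps$, and fix any lists of size $k$. For each colour $c$ choose an independent uniformly random set $X_c\subseteq[n]$. Say that $c$ is \emph{odd} at $e$ if $|e\cap X_c|$ is odd. An edge is \emph{poor} if fewer than $\ell T$ colours in its list are odd at it. This has probability at most $k^{\ell T}2^{-k}$, independently for the edges through any fixed $(\ell-1)$-set. So the probability that some $(\ell-1)$-set lies in $T$ poor edges is at most $n^{\ell-1}(nk^{\ell T}2^{-k})^T=o(1)$. Fix an outcome where this does not happen.

Call two edges \emph{neighbours} if they share $\ell-1$ vertices. Every edge has fewer than $\ell T$ poor neighbours. Colour the poor edges greedily from their lists so that neighbours get different colours. Then give each remaining edge a colour from its list which is odd at it and is not used on its poor neighbours.

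Suppose there is a copy of $H_\ell$ in colour $c$. Its core edges cover each of their vertices twice, so $c$ is not odd at all three. Hence one of them is poor. But its pendant edge is a neighbour of the same colour, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

We have found the growth rate of every clique up to an absolute constant factor, but the asymptotic constant only for simplices. The proof of Lemma~\ref{lem:sharp} uses the fact that every permutation of the edges of a simplex comes from a permutation of its vertices. This is false for larger cliques, and we do not know whether Theorem~\ref{thm:upper} is sharp for them.

\begin{qn}
Is $\beta^-(K_r^{(\ell)})=(1+o(1))m$ as $r\to\infty$, for all $\ell$? In particular, is $\beta^-(K_r)=(1/2+o(1))r$?
\end{qn}

Some restriction on the hypergraph is needed in Theorem~\ref{thm:upper}. Let $H$ be the $3$-graph obtained by adding a new vertex to each edge of $K_s$. Then $m(H)<1$, while complete $(s-1)$-partite $3$-graphs show that $\pi(H)\to1$ as $s\to\infty$. By the lower bound in \eqref{eq:known}, the ratio $\beta^-(H)/m(H)$ is unbounded. In view of Theorem~\ref{thm:exact}, it would be interesting to describe the hypergraphs which attain the upper bound in \eqref{eq:known}.

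Finally, all our results concern a fixed hypergraph and a large number of colours. We have not addressed bounded $k$. Nor do our results settle the question of Fox, He, Luo and Xu \cite{FHLX} for any single clique.

\begin{qn}
Is $\beta^-(H)=\beta^+(H)$ for every hypergraph $H$?
\end{qn}

\end{document}
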